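# Shorter minimal codes, and the largest minimal subcodes of Reed–Muller codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, Mesnager and Tang construct binary minimal codes by evaluating minimal subcodes of Reed–Muller codes on suitable sets. We improve both ingredients. We obtain binary minimal codes of dimension $k$ and length $(2k-\log_2k)/\log_2(4/3)+O(1)$, below the Komlós bound, with a corresponding improvement over every finite field. We prove that the largest minimal subcode of $\mathrm{RM}(2,m)$ has dimension exactly $\binom m2$, which settles one of their open problems. For every fixed higher order we determine the largest dimension to within $m+3$. We also construct explicit $q$-ary minimal codes of length less than $4(q+1)k$.

## 1. Known results and new results

A linear code is *minimal* if $\operatorname{supp}y\not\subseteq\operatorname{supp}x$ for all linearly independent codewords $x,y$. A binary linear code is minimal exactly when it is *intersecting*, that is, when no two nonzero words have disjoint supports.

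Write $B(m,\ell)=\sum_{i\le\ell}\binom mi=\dim\mathrm{RM}(\ell,m)$.

Chen, Ding, Mesnager and Tang [1, Theorem 6 and Corollary 7] show that a minimal subcode of $\mathrm{RM}(\ell,m)$ remains minimal on any set of algebraic immunity at least $2\ell+1$. Their main application gives minimal codes
$$\mathcal C(D)=\{(\mathrm{Tr}(ax))_{x\in D}:a\in\mathbb F_{2^m}\}$$
of dimension $m$ and length at most $m(m+1)/2$. They also find minimal subcodes of $\mathrm{RM}(2,m)$ of dimension $\binom m2$. They ask whether larger ones exist [1, Open Problem 30], and they ask for nonbinary results.

### 1.1 Length

Let $n_q(k)$ be the least length of a $k$-dimensional minimal code over $\mathbb F_q$. Put
$$c_2=\frac{2}{\log_2(4/3)}=4.8188\ldots,\qquad c_q=\frac{2(q+1)}{\log_q\frac{q^4}{q^3-q+1}}\quad(q\ge3).$$

The best previous upper bound is
$$n_q(k)\le c_qk+O_q(1).$$
For $q=2$ it is due to Komlós; see [2, 3]. For $q\ge3$ it is due to Bishnoi, D'haeseleer, Gijswijt and Potukuchi [4] and to Alfarano, Borello and Neri [5]. These are still the records listed in October 2026 in [6].

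**Theorem 1.** For every prime power $q$,
$$n_q(k)\le c_q\Big(k-\tfrac12\log_qk\Big)+O_q(1).$$
In particular, there is a minimal code $\mathcal C(D)$ of dimension $m$ with
$$|D|\le\frac{2m-\log_2m}{\log_2(4/3)}+O(1).$$

At a given length $n$, this multiplies the number of codewords by $\Omega(\sqrt n)$. Thus there are binary linear intersecting codes of size $\Omega(\sqrt n\,(4/3)^{n/2})$.

Ternary minimal codes are the linear trifferent codes [4], so there are linear trifferent codes of size $\Omega(\sqrt n\,(9/5)^{n/4})$. Without linearity, this size was reached in [7] and has since been exceeded exponentially [8, 9].

### 1.2 Minimal subcodes of Reed–Muller codes

Let $K(\ell,m)$ be the largest dimension of a minimal subcode of $\mathrm{RM}(\ell,m)$.

**Theorem 2.**

(a) For every $m\ge3$, $K(2,m)=\binom m2$.

(b) For every $\ell\ge3$ and all sufficiently large $m$,
$$B(m-1,\ell)-m-3\ \le\ K(\ell,m)\ \le\ B(m-1,\ell).$$

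Part (a) answers Open Problem 30 of [1] in the negative. Part (b) determines a quantity of order $m^\ell$ up to an additive error of $m+3$. Its proof rests on a structure theorem for low-degree Boolean functions with product zero (Proposition 5).

These codes can be evaluated on much smaller sets than those of [1]. Let $C\subseteq\mathrm{RM}(\ell,m)$ be minimal of dimension $k$. For nonzero $f,g\in C$, the product $fg$ is nonzero of degree at most $2\ell$, so its support has density at least $4^{-\ell}$. Since $4^ke^{-2k}<1$, some set of at most $2\cdot4^\ell k=O_\ell(m^\ell)$ points meets all these supports. The restriction of $C$ to that set is minimal of dimension $k$. By contrast, algebraic immunity $2\ell+1$ requires at least $B(m,2\ell)$ points.

### 1.3 Explicit nonbinary codes

Alon, Bishnoi, Das and Neri [10] constructed explicit minimal codes of length $O(qk)$. Recent constants are due to Bishnoi and Kakatelis [6] and to Chen [11].

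**Theorem 3.** Fix $q$ and $\epsilon>0$. For all large $k$, one can construct in deterministic polynomial time a $k$-dimensional minimal code over $\mathbb F_q$ of length at most $(2c_q+\epsilon)k$. For small $\epsilon$ this is less than $4(q+1)k$.

| $q$ | earlier explicit $n/k$ | Theorem 3 |
|---|---|---|
| 4 | $405/13\approx31.15$ [11] | $19.34$ |
| 5 | $864/11\approx78.55$ [11] | $23.53$ |
| 7 | $44.61\cdot8\approx356.9$ [6] | $31.72$ |

### 1.4 Scope

Theorem 1 improves the second-order term and leaves the leading constant unchanged. Theorems 1 and 2(b) are existence results, and we give no explicit threshold for $m$ in 2(b).

For $q=2,3$, known explicit codes, of lengths about $5.834k$ [12] and $312k/23$ [4], are shorter than those of Theorem 3. We make no comparison with the function-field constructions of [13] over large fields. The conjectures of [1] on consecutive powers of a primitive element are not addressed.

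## 2. Proof of Theorem 1

We stop the random construction of [2–5] early, when $\Theta(k)$ obstructions are still expected. We show that these obstructions are linearly independent, so one more coordinate removes them all.

Saglam [14] uses this device on low-weight words to improve the Gilbert–Varshamov bound; see also [15]. Here the obstructions are two-dimensional, and the new estimate needed is Lemma 4.

### 2.1 Flags and blocks

Let $V=\mathbb F_q^k$ with $k\ge2$. A *flag* is a pair $X\subset\Pi$ of subspaces of dimensions 1 and 2. A linear form *kills* the flag if it vanishes on $X$ but not on $\Pi$.

If every flag is killed by one of $\lambda_1,\dots,\lambda_n$, then $v\mapsto(\lambda_i(v))_i$ is injective and its image is minimal. Indeed, for independent $x,y$, some coordinate vanishes on $x$ and not on $y$.

Let $A=\mathbb F_2$ if $q=2$, and let $A=\mathbb F_q^2$ otherwise. Put
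$$a=|A|,\qquad b=\frac{a-1}{q-1},\qquad S=\{(u,v)\in A^2:v\in\mathbb F_qu\},$$
$$s=|S|=q(a-1)+1,\qquad \rho=s/a^2 .$$
Then $c_q=2b/\log_q(1/\rho)$.

A linear map $\varphi:V\to A$ defines a *block* of $b$ forms. These are the compositions of $\varphi$ with the nonzero forms on $A$, taken up to scalars. The flag $\langle x\rangle\subset\langle x,y\rangle$ survives the block exactly when $(\varphi x,\varphi y)\in S$.

### 2.2 Circuits

Call a set of flags *dependent* if the sum of their planes is not direct. A *circuit* is a minimal dependent set. It has $j\ge2$ members.

Order the members of a circuit and write them as $\langle x_i\rangle\subset\langle x_i,y_i\rangle$. Let
$$R=\Big\{(\alpha_i,\beta_i)_{i\le j}:\sum_i(\alpha_ix_i+\beta_iy_i)=0\Big\}\subseteq(\mathbb F_q^2)^j .$$
By minimality, every nonzero element of $R$ has all $j$ components nonzero. Hence $R$ projects injectively to each component, and $r=\dim R$ is 1 or 2.

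For given $(j,r)$ there are at most $q^{4j}$ choices of $R$. For each, $q^{k(2j-r)}$ tuples in $V^{2j}$ satisfy its relations. Every circuit has $j!$ orderings. So the number of circuits with parameters $(j,r)$ is at most
$$q^{4j}q^{k(2j-r)}/j!. \tag{1}$$

Let $\pi$ be the probability that independent uniform pairs $(u_1,v_1),\dots,(u_j,v_j)\in S$ satisfy the relations in $R$. For uniform $\varphi$, the tuple $(\varphi x_i,\varphi y_i)_i$ is uniform among the $a^{2j-r}$ solutions of those relations in $A^{2j}$. Therefore the whole circuit survives one random block with probability
$$s^j\pi/a^{2j-r}=\rho^ja^r\pi. \tag{2}$$

**Lemma 4.** There is $\eta=\eta(q)<1$ such that $s^{r/2}\pi\le\eta$ for every circuit.

*Proof.* **Case $r=1$.** The relation is $Z_1+\dots+Z_j=0$, where $Z_i=\alpha_iu_i+\beta_iv_i$ and $(\alpha_i,\beta_i)\ne0$.

If $\beta_i=0$, then $Z_i$ equals zero with probability $1/s$ and takes each nonzero value with probability $q/s$.

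If $\beta_i\ne0$, then $(u,v)\mapsto(u,\alpha_iu+\beta_iv)$ permutes $S$. So $Z_i$ equals zero with probability $a/s$ and takes each nonzero value with probability $(q-1)/s$.

The squared $\ell^2$-norms of these two distributions are
$$\frac{1+(a-1)q^2}{s^2}\qquad\text{and}\qquad\gamma=\frac{a^2+(a-1)(q-1)^2}{s^2}.$$
The second minus the first is $(a-1)(a+2-2q)/s^2\ge0$. Conditioning on $Z_3,\dots,Z_j$ and applying Cauchy–Schwarz gives $\pi\le\gamma$.

For $q=2,3,4$, the values of $\sqrt s\,\gamma$ are
$$\frac5{3^{3/2}},\qquad\frac{113}{125},\qquad\frac{391}{61^{3/2}},$$
all less than 1. For $q\ge5$, the numerator of $\gamma$ is $2q^4-2q^3+2q-1\le2qs$, and $s>4q^2$. Hence $\sqrt s\,\gamma\le2q/\sqrt s<1$.

**Case $r=2$, $j=2$.** The two flags share a plane $\Pi$, and $X_1\ne X_2$. By (2), both survive under exactly $s^2\pi$ of the linear maps $\Pi\to A$.

The first flag survives under exactly $s$ maps. These include a map with kernel $X_2$, under which the second flag does not survive. So $s\pi\le1-1/s$.

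**Case $r=2$, $j\ge3$.** After choosing a basis of $R$, the relations read $W_1+\dots+W_j=0$ in $A^2$. Here the $W_i$ are independent, and $W_i$ is uniform on $S_i=g_iS$ for some $g_i\in\mathrm{GL}_2(\mathbb F_q)$. Thus
$$s\pi=\Pr[W_1+\dots+W_{j-1}\in-S_j].$$

We claim that $|S_1+S_2|>s$. Both sets contain zero, so otherwise $S_1=S_1+S_2=S_2$. This set would be an additive subgroup of $A^2$, which is impossible because $s>1$ and $s\equiv1\pmod q$.

Hence, whatever the values of $W_3,\dots,W_{j-1}$, some value of $(W_1,W_2)$ puts the sum outside $-S_j$. Therefore $s\pi\le1-s^{-2}$. ∎

### 2.3 The construction

Put $\epsilon=\ln(1/\eta)/(2q^4)$. Let $t$ be the least integer with
$$\mu:=q^{2k}\rho^t\le\epsilon k.$$
Then
$$t=\frac{2k-\log_qk}{\log_q(1/\rho)}+O_q(1).$$
For large $k$ we have $\mu>\rho\epsilon k\ge1$, so $q^{-k}\le\rho^{t/2}$. We also have $t\ge k$ for large $k$, because $q^2\rho>1$.

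Choose $t$ independent uniform blocks. By (1), (2) and Lemma 4, the expected number of surviving circuits with parameters $(j,r)$ is at most
$$\frac{(q^4\mu)^j}{j!}\,q^{-kr}\big(a^rs^{-r/2}\eta\big)^t
=\frac{(q^4\mu)^j}{j!}\big(q^{-k}\rho^{-t/2}\big)^r\eta^t
\le\frac{(q^4\mu)^j}{j!}\,\eta^k .$$
The sum over $j$ and $r$ is at most $2e^{q^4\epsilon k}\eta^k=2\eta^{k/2}$, which is less than 1 for large $k$.

Fix blocks for which no circuit survives. The planes of the surviving flags $\langle x_i\rangle\subset\langle x_i,y_i\rangle$ then form a direct sum. So there is a single form $\lambda$ with $\lambda(x_i)=0$ and $\lambda(y_i)=1$ for all $i$. Appending it gives a minimal code of length $bt+1$, which is the claimed bound.

For $q=2$, delete zero and repeated forms and represent the others by the trace pairing. This gives the set $D$. ∎

## 3. Proof of Theorem 2(a)

### 3.1 The lower bound

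This is [1, Theorem 29]. We include a short proof.

Let $E$ be the set of nonzero $m$-bit integers with at most two ones, and with no two ones cyclically adjacent. It has $\binom m2$ elements and is closed under doubling modulo $2^m-1$. So the Boolean functions $\sum_{e\in E}a_ex^e$ on $\mathbb F_{2^m}$ form a subcode of $\mathrm{RM}(2,m)$ of dimension $\binom m2$.

Every $e\in E$ satisfies $e\le2^{m-1}+2^{m-3}<\frac23 2^m$. Counting the roots of $f$ and $f+1$ shows that every nonzero word $f$ has density strictly between $1/3$ and $2/3$. Two disjoint nonzero words would have a sum of density above $2/3$. Hence the code is minimal.

### 3.2 The upper bound

Suppose that $C\subseteq\mathrm{RM}(2,m)$ is minimal and $\dim C>\binom m2$. Then $C$ has codimension at most $m$, and $1\notin C$. Let
$$\pi:\mathrm{RM}(2,m)\to T=\mathrm{RM}(2,m)/(C+\langle1\rangle)$$
be the quotient map. We have $\dim T\le m-1$.

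Let $u,v$ be affine functions with independent linear parts. Let $W$ consist of the words of $\mathrm{RM}(2,m)$ that vanish on the flat $u=v=1$. Then
$$\dim W=B(m,2)-B(m-2,2)=2m-1,$$
so $\dim(C\cap W)\ge m-1\ge2$.

Every word of $W$ is disjoint from $uv$ and has support inside that of $1+uv$. By minimality, neither $uv$ nor $1+uv$ lies in $C$. Thus $\pi(uv)\ne0$.

Now fix a nonzero linear form $u$. The map $v\mapsto\pi(uv)$ goes from the $(m+1)$-dimensional space $\mathrm{RM}(1,m)$ to $T$, and its kernel lies in $\langle1,u\rangle$. Comparing dimensions shows that the kernel equals $\langle1,u\rangle$, that $\dim T=m-1$, and that the map is onto.

Consequently $\beta(u,v)=\pi(uv)$ is an alternating bilinear map on linear forms, and $\beta(u,\cdot)$ is onto $T$ for every $u\ne0$. So $\tau\circ\beta$ is a nondegenerate alternating form for every nonzero $\tau\in T^*$.

We finish with the classical Pfaffian argument. The integer $m$ must be even, so $m\ge4$. The Pfaffian of $\tau\circ\beta$ is a homogeneous polynomial of degree $m/2$ in the $m-1>m/2$ coordinates of $\tau$, and it has no nontrivial zero over $\mathbb F_2$. This contradicts the Chevalley–Warning theorem. ∎

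## 4. Proof of Theorem 2(b)

For the upper bound, restrict a minimal subcode to each of two complementary affine hyperplanes. One of the two restrictions is injective, since otherwise the code contains two disjoint nonzero words. Hence $K(\ell,m)\le B(m-1,\ell)$.

For the lower bound, fix $\ell\ge3$. Call a Boolean function *$J$-simple* if it has the form $\Phi(h_1,\dots,h_J)$, where $h_i\in\mathrm{RM}(\ell-2,m)$ and $\Phi$ is any Boolean function.

**Proposition 5.** There is $J=J(\ell)$ with the following property. Let $f_1,f_2,f_3\in\mathrm{RM}(\ell,m)$ be nonzero functions whose supports partition $\mathbb F_2^m$. Then at least one of the following holds.

- **(A)** Some $f_i$ is $J$-simple.
- **(B)** Some $f_i$ vanishes on an affine hyperplane.
- **(C)** There is $Q\in\mathrm{RM}(\ell-1,m)$ such that $f_i=e_i+\lambda_iQ$ for all $i$, with $e_i$ $J$-simple and $\lambda_i$ affine.

### 4.1 The proposition implies the lower bound

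Put $d=B(m-1,\ell-1)$ and $c=d+m+3$. Let $C$ be the kernel of a uniform linear map $\mathrm{RM}(\ell,m)\to\mathbb F_2^c$. Then
$$\dim C\ge B(m,\ell)-c=B(m-1,\ell)-m-3.$$

There are $2^{O_\ell(m^{\ell-2})}$ $J$-simple functions, while $d=\Theta_\ell(m^{\ell-1})$. We bound the probabilities of three events.

1. *$C$ contains a nonzero $J$-simple function.* The probability is at most $2^{O_\ell(m^{\ell-2})-c}=o(1)$.

2. *$C$ contains a nonzero function that is constant on an affine hyperplane.* There are fewer than $2^{m+1}$ hyperplanes, and $2^{d+1}$ words are constant on each. The probability is less than $1/2$.

3. *$C$ contains two independent functions $e_1+\lambda_1Q$ and $e_2+\lambda_2Q$ of the form in (C).* The number of such pairs is at most $2^{B(m,\ell-1)+O_\ell(m^{\ell-2})}=2^{(1+o(1))d}$. Each lies in $C$ with probability at most $2^{-2c}$. The probability is $o(1)$.

For large $m$, choose $C$ avoiding all three events.

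Suppose that $f,g\in C$ are nonzero and $fg=0$. Then $f$ and $g$ are independent. Also $f+g\ne1$, because the constant $1$ is $J$-simple. Apply Proposition 5 to $(f,g,1+f+g)$. Alternatives (A), (B) and (C) give events 1, 2 and 3 respectively, a contradiction. So $C$ is minimal.

### 4.2 An independence lemma

We prove Proposition 5 by compactness. Passing to an ultraproduct and proving independence by differentiation follows an idea of Erman, Sam and Snowden [16]. We use finite differences in place of derivations.

Suppose the proposition is false. For each $J$, choose a counterexample on $\mathbb F_2^{m_J}$. Fix a nonprincipal ultrafilter on the indices $J$, and let $X$ be the ultraproduct of these vector spaces.

A sequence of Boolean functions defines a function $X\to\mathbb F_2$. Two sequences define the same function exactly when they agree for almost all $J$, in the sense of the ultrafilter.

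Let $P_j$ be the space of functions defined by sequences of degree at most $j$. Let $\mathcal A_j$ be the ring generated by $P_j$. This ring is translation invariant, and each of its elements has finite degree.

For $a\in X$, write $D_ah(x)=h(x+a)+h(x)$. This operator lowers degree. If all $D_ah$ vanish, then $h$ is constant. If $h$ has finite degree and all $D_ah$ are constant, then $h\in P_1$, by Łoś's theorem.

**Lemma 6.** Let $j\ge2$ and $\mathcal A=\mathcal A_{j-1}$. Suppose $y_1,\dots,y_r\in P_j$ are $\mathbb F_2$-linearly independent modulo $\mathcal A$. Write $y_S=\prod_{i\in S}y_i$.

1. The $2^r$ products $y_S$ are linearly independent over $\mathcal A$.
2. $P_j\cap\mathcal A[y]\subseteq\mathcal A+\langle y_1,\dots,y_r\rangle_{\mathbb F_2}$.
3. Every $h\in P_{j+1}\cap\mathcal A[y]$ has the form $e+\sum_i\lambda_iy_i$, with $e\in\mathcal A$ and $\lambda_i\in P_1$.

*Proof.* Consider an expression $h=\sum_{|S|\le s}c_Sy_S$ with $c_S\in\mathcal A$. Call the $c_S$ with $|S|=s$ its *top coefficients*, and assume they are not all zero.

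Substituting $y_i(x+a)=y_i(x)+D_ay_i(x)$ gives an expression of the same kind for $D_ah$, because $D_ay_i\in\mathcal A$. It has two properties.

- For $|S|=s$, the coefficient of $y_S$ is $D_ac_S$.
- If the top coefficients of $h$ are constants, then for $|T|=s-1$ the coefficient of $y_T$ is $D_aR_T$, where
$$R_T=c_T+\sum_{i\notin T}c_{T\cup\{i\}}y_i .$$

In the second situation, with $s\ge1$, choose $T$ inside a set $S$ of size $s$ with $c_S=1$. Independence modulo $\mathcal A$ then gives
$$R_T\notin\mathcal A,\qquad\text{and hence}\qquad R_T\notin P_1. \tag{3}$$

*Part 1.* Suppose there is a nontrivial relation $h=0$. Choose one with $s$ least and, subject to that, with the largest degree of a top coefficient least. Necessarily $s\ge1$.

Each $D_ah=0$ is a smaller relation, so all its coefficients vanish. Hence the top coefficients of $h$ are constant, and then every $R_T$ is constant. This contradicts (3).

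*Part 2.* Suppose $h\in P_j$ lies outside $\mathcal A+\langle y_1,\dots,y_r\rangle$. Part 1 applies to $y_1,\dots,y_r,h$ and shows that $h\notin\mathcal A[y]$.

*Part 3.* We have $D_ah\in P_j\cap\mathcal A[y]$. By parts 1 and 2, the coefficient of $y_S$ in $D_ah$ is zero for $|S|\ge2$ and constant for $|S|=1$.

If $s\ge2$, the top coefficients of $h$ are therefore constant, and every $D_aR_T$ is constant. This gives $R_T\in P_1$, contradicting (3). So $s\le1$. Each $c_{\{i\}}$ then has constant derivatives, and so lies in $P_1$. ∎

### 4.3 Proof of Proposition 5

The counterexamples define nonzero $f_1,f_2,f_3\in P_\ell$ with sum 1 and pairwise products 0.

**Step 1: every $f_i$ lies in $\mathcal A_{\ell-1}$.** Suppose, say, that $f_1$ does not. Since $f_1f_2=0$, Lemma 6(1) with $j=\ell$ shows that $f_1,f_2$ are dependent modulo $\mathcal A_{\ell-1}$. So either $f_2$ or $f_3=1+f_1+f_2$ lies in $\mathcal A_{\ell-1}$. This nonzero element annihilates $f_1$, contradicting Lemma 6(1) for the single function $f_1$.

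**Step 2: a normal form.** By Step 1, the $f_i$ are polynomials in finitely many elements of $P_{\ell-1}$. Among these elements, choose a maximal set $y_1,\dots,y_r$ that is independent modulo $\mathcal A_{\ell-2}$. Lemma 6(3) with $j=\ell-1$ gives
$$f_i=e_i+L_i\cdot y,$$
where $e_i\in\mathcal A_{\ell-2}$ and $L_i:X\to\mathbb F_2^r$ has components in $P_1$.

By Lemma 6(1), identities among the $f_i$ hold coefficient by coefficient. Hence $L_1+L_2+L_3=0$. Likewise, for each $x\in X$, the three affine functions
$$z\longmapsto e_i(x)+L_i(x)\cdot z\qquad(z\in\mathbb F_2^r)$$
have disjoint supports. A nonzero affine function has density at least $1/2$. Therefore
$$\text{for each }x\text{ there is an }i\text{ with }e_i(x)=0\text{ and }L_i(x)=0. \tag{4}$$

**Step 3: the three alternatives.** Let $Z_i=\{x:L_i(x)=0\}$. By (4), these sets cover $X$. Since $\sum L_i=0$, any two of them have the same intersection, which we call $Z_0$.

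If some $Z_i=X$, then $f_i=e_i$. This is (A).

Otherwise, each $Z_i$ is empty or a proper affine subspace of finite codimension. We compute densities in the finite affine image of $(L_1,L_2)$. One of the sets, say $Z_1$, has density at least $1/3$, so it is a hyperplane.

If $Z_0$ is empty, then $L_2$ and $L_3$ are nonzero throughout $Z_1$. By (4), $f_1$ vanishes on $Z_1$. This is (B).

Suppose $Z_0$ is nonempty. Then $Z_2$ and $Z_3$ both meet $Z_1$, so at most half of each lies outside $Z_1$. Together they cover $X\setminus Z_1$. Hence both are hyperplanes different from $Z_1$.

We can therefore write $L_i=\lambda_iv_i$, with $\lambda_i\in P_1$ and $0\ne v_i\in\mathbb F_2^r$. At a point of $Z_3\setminus Z_1$ we have $L_1=L_2\ne0$, so $v_1=v_2$. With $Q=v_1\cdot y$,
$$f_1=e_1+\lambda_1Q,\qquad f_2=e_2+\lambda_2Q,\qquad f_3=e_3+(\lambda_1+\lambda_2)Q.$$
This is (C).

**Step 4: transfer.** The $e_i$ involve only finitely many elements of $P_{\ell-2}$, say $J_0$ of them. By Łoś's theorem, one of (A), (B), (C) holds with parameter $J_0$ for almost all of the chosen counterexamples. Taking one with $J\ge J_0$ gives a contradiction.

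This proves Proposition 5 and Theorem 2. ∎

## 5. Proof of Theorem 3

We use the expander construction of Alon, Edmonds and Luby [17], followed by concatenation with a minimal code as in [5]. Jeronimo and Shagrithaya [18] use the same expander construction to transfer properties of short random codes to long explicit ones. The property needed here has a short direct proof.

Fix $0<\varepsilon<1/8$. We use two standard ingredients, both constructible in polynomial time for all large $N$.

- A linear code $C_0\subseteq\mathbb F_q^N$ of rate at least $1-\varepsilon$ and distance at least $\delta N$, where $\delta=\delta(q,\varepsilon)>0$. Concatenated codes provide this [19].
- For each fixed even $\Delta\ge4$, a $\Delta$-regular bipartite graph with $N$ vertices on each side and second singular value at most $3\sqrt\Delta$. Double covers of the graphs in [20] provide this.

The singular value bound has the following consequence. If a set of right vertices has density $p$, then at most $9N/(\varepsilon^2\Delta)$ left vertices have a fraction $p+\varepsilon$ or more of their neighbours in it.

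Put $w=\lceil3/\varepsilon\rceil$. Choose $\Delta$ so large that
$$\frac{9(q+1)}{\varepsilon^2\Delta}<\delta\qquad\text{and}\qquad n_q(w\Delta)\le c_qw\Delta.$$
The second condition is possible by Theorem 1. Put $h=\lfloor(\frac12-2\varepsilon)w\Delta\rfloor$.

**Local maps.** There are linear maps $E_1,\dots,E_\Delta:\mathbb F_q^h\to\mathbb F_q^w$ such that:

- **(I)** every nonzero vector has nonzero image under at least $(\frac12+\varepsilon)\Delta$ of the maps;
- **(II)** on every two-dimensional subspace, some $E_j$ is injective.

Indeed, for random maps the two failure probabilities are at most
$$q^h2^\Delta q^{-w(1/2-\varepsilon)\Delta}\le4^{-\Delta}
\qquad\text{and}\qquad
q^{2h}\big((q+1)q^{-w}\big)^\Delta\le4^{-\Delta}.$$
Such maps, and a shortest minimal code $M$ of dimension $w\Delta$, can be found by exhaustive search in time independent of $N$.

**Encoding.** A message consists of $h$ words of $C_0$. It assigns a vector $x_u\in\mathbb F_q^h$ to each left vertex $u$. That vertex sends $E_j(x_u)$ along its $j$th edge. Each right vertex receives a vector in $\mathbb F_q^{w\Delta}$ and encodes it with $M$.

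**Minimality.** Suppose a flag $X\subset\Pi$ of messages is killed by no coordinate. Since $M$ is minimal, the image of $\Pi$ at each right vertex has dimension at most 1. By (II), the same holds at each left vertex.

Colour each right vertex where the image has dimension 1 by the kernel, which is one of the $q+1$ lines of $\Pi$. Let $p_L$ be the density of colour $L$.

Call a left vertex *good* if, for every $L$, less than a fraction $p_L+\varepsilon$ of its neighbours have colour $L$. Fewer than $\delta N$ left vertices are not good.

Take any line $L\subset\Pi$. By the distance of $C_0$, it has nonzero image at some good left vertex $u$. So the kernel of $\Pi$ at $u$ is a line $L'\ne L$. By (I), at least a fraction $\frac12+\varepsilon$ of the neighbours of $u$ have colour $L'$. Hence $p_{L'}>1/2$.

Repeating the argument from $L'$ gives a line $L''\ne L'$ with $p_{L''}>1/2$. This is impossible. So every flag is killed, and the encoding is injective with minimal image.

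**Parameters.** The dimension is at least $(1-\varepsilon)Nh$, and the length is at most $Nc_qw\Delta$. Their ratio is at most $2c_q+O_q(\varepsilon)$.

Given $k$, take $N=\lceil k/((1-\varepsilon)h)\rceil$ and pass to a $k$-dimensional subcode. Choosing $\varepsilon$ small proves the stated length bound. Finally, $c_q<2(q+1)$ for every $q$. ∎
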